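# Exact Bose–Fermi differences of dipolar particles in a quasi-one-dimensional harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how repulsive dipolar bosons in a thin harmonic trap differ from dipolar fermions, for any particle number and from the Tonks-Girardeau gas to the Wigner crystal. One contact parameter controls the differences. The splitting of the ground-state energies is asymptotically the product of the contact and a two-body tunneling length. The boson energy crosses the Tonks-Girardeau value inside the fermionized regime, which no repulsive δ potential reproduces. In the strictly one-dimensional limit, the momentum distributions decay as $k^{-8/3}\exp[-3\sqrt3\,(kl_d)^{1/3}]$, where $l_d$ is the dipolar length. This envelope is multiplied by a squared cosine for bosons and a squared sine for fermions, and we obtain the exact amplitude and phase. The relative difference of the two distributions therefore reaches order one at every coupling. All results are proved from the many-body Schrödinger equation.

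## I. Introduction

Strong repulsion makes one-dimensional (1D) bosons resemble fermions [1], and a dipole-dipole interaction (DDI) drives them further, toward a crystal [2]. Deuretzbacher, Cremon, and Reimann [3] followed this evolution by diagonalizing the Hamiltonian of four trapped dipoles. They identified a weakly interacting gas, a Tonks-Girardeau (TG) gas, and a Wigner crystal. They concluded that a δ potential describes the first two regimes, and that bosons and fermions have the same properties in the third.

Later work refined this picture with multiconfigurational [4] and Monte Carlo [5] calculations. Approximate Bethe-ansatz treatments of the uniform gas showed that the $1/|x|^3$ tail produces logarithmic corrections [6,7]. For short-range forces, the leading correction to the TG energy is known in a trap [8] and has been proved in the dilute uniform gas [9]. For δ interactions the momentum distribution has a $k^{-4}$ tail [10].

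The closest work on dipolar momentum tails is that of Hofmann and Zwerger [11], who treated two dimensions. They assumed that the wave function factorizes at short distance and Fourier transformed the pair factor, which gave an oscillating, exponentially suppressed tail. We use their idea of a contact defined through the zero-energy pair function. Factorization alone does not determine such a tail, however. The wave function is infinitely differentiable, so the tail lies beyond all orders of the short-distance expansion, and three-particle clusters could dominate it.

In this article, we derive the leading Bose–Fermi differences of the model of Ref. [3] for every particle number. The central result is a closed formula for the momentum tails, with a proof that clusters do not contribute. To our knowledge, neither this formula nor a proof of such a law has been published.

## II. Model Hamiltonian

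We consider $N\ge2$ particles and use the units of the axial oscillator, with length $l$ and frequency $\omega$:

$$H=\sum_i\tfrac12(-\partial_i^2+x_i^2)+\sum_{i<l}V(x_i-x_l),\qquad V(r)=\frac g2\int_0^\infty q^2e^{-q|r|-\lambda^2q^2/2}\,dq. \tag{1}$$

Here $\lambda=l_\perp/l$ is the transverse oscillator length, and $g=l_d/l$ is the coupling $U_{\rm lr}/\hbar\omega$ of Ref. [3]. The integral equals the single-mode potential [3,12] $V=g\widetilde V(|r|/\lambda)/(4\lambda^3)$, with

$$\widetilde V(s)=-2s+\sqrt{2\pi}\,(1+s^2)\,e^{s^2/2}\,{\rm erfc}(s/\sqrt2).$$

As in the Erratum to Ref. [3], additional δ terms are taken to be tuned to zero. The potential decreases with $|r|$, has integral $g/\lambda^2$, and obeys $V\le g/|r|^3$, with equality at $\lambda=0$.

We work in the sector $\Omega=\{x_1<\dots<x_N\}$, with gaps $r_j=x_{j+1}-x_j$. Bosons obey Neumann conditions on the walls $r_j=0$, and fermions obey Dirichlet conditions. Their positive ground states, normalized on $\Omega$, are $\psi_B$ and $\psi_F$, with energies $E_B$ and $E_F$. At $\lambda=0$ both equal the Dirichlet ground state $\psi$. For $g=\lambda=0$, we let $\psi$ denote the TG state.

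The full wave function $\Psi$ is the normalized symmetric or antisymmetric extension. Its momentum distribution is

$$n(k)=\frac N{2\pi}\int dx_2\cdots dx_N\,\Big|\int dx_1\,e^{-ikx_1}\Psi\Big|^2 .$$

## III. Discussion of the pair problem and the contact

Let $f_B$ and $f_F$ be the even and odd solutions of $f''=Vf$, normalized by $f'(\infty)=1$. We define the tunneling length $\tau=f_B(0)f_F'(0)$. The ratio $\tau/\lambda$ depends only on $\kappa=g/\lambda$, and Appendix B gives

$$\tau=\begin{cases}(2\lambda^2/g)\,[1+O(\kappa)],&\kappa\to0,\\[2pt] 4\pi g\,e^{-S\sqrt\kappa}\,[1+O(\kappa^{-1/2})],&\kappa\to\infty,\end{cases}\qquad S=\int_0^\infty\!\sqrt{\widetilde V(s)}\,ds. \tag{2}$$

At $\lambda=0$ and $r>0$, both solutions are replaced by

$$u(r)=2\sqrt{gr}\,K_1\big(2\sqrt{g/r}\big)\simeq\sqrt\pi\,g^{1/4}r^{3/4}e^{-2\sqrt{g/r}}\quad(r\to0), \tag{3}$$

and $u=r$ if $g=0$.

Let $y=(y_1<\dots<y_{N-1})$. Let $A_j(y)$ be the limit of $\psi/u(r_j)$ when particles $j$ and $j+1$ meet at $y_j$ and the others sit at the remaining $y_l$. Appendix A shows that this limit exists and that the contact

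$$\mathcal C(g)=\sum_{j=1}^{N-1}\int A_j(y)^2\,dy \tag{4}$$

is finite and positive. At $g=0$, the free-fermion pair density gives it in terms of the $N$ lowest oscillator orbitals $\phi_n$:

$$\mathcal C(0)=\int\Big[\sum\phi_n^2\sum\phi_n'^2-\big(\sum\phi_n\phi_n'\big)^2\Big]dx .$$

For example, $\mathcal C(0)=\sqrt{2/\pi}$ for $N=2$.

## IV. Results

We begin with the energies. The following limit contains the TG regime ($g_0=0$) and every finite coupling of the crystal.

**Result 1.** *Fix $N\ge2$. Let $\lambda\to0$, $g\to g_0\in[0,\infty)$, and $g/\lambda^2\to\infty$. Then*

$$E_F-E_B=[\mathcal C(g_0)+o(1)]\,\tau. \tag{5}$$

*If $g_0=0$, then also*

$$E_F-\frac{N^2}2=[\mathcal C(0)+o(1)]\;g\ln\frac1{\max(g,\lambda)}. \tag{6}$$

The proof is in Appendix B. The error in Eq. (5) is relative, even when $\tau$ is exponentially small. For $g\ll\lambda$ we recover the known correction for a strong δ potential [8]. For $g\gg\lambda$ the splitting is asymptotic to $4\pi g\,\mathcal C\,e^{-S\sqrt{g/\lambda}}$.

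The energy $E_B$ increases strictly with $g$. By Eqs. (2), (5), and (6), it crosses the TG value $N^2/2$ at

$$g_*=[1+o(1)]\,\lambda\sqrt{2/\ln(1/\lambda)}, \tag{7}$$

whose leading term is independent of $N$. A repulsive δ potential never gives an energy above $N^2/2$. It thus describes the TG plateau to leading order, but gives the wrong sign of the deviation for $g>g_*$. For $\lambda=1/50$ the leading term of Eq. (7) is $0.014$, inside the plateau $0.004\lesssim g\lesssim0.1$ of Ref. [3].

At $\lambda=0$ the energies and densities of bosons and fermions coincide. Their momentum distributions do not.

**Result 2.** *Fix $N\ge2$, $g>0$, and $\lambda=0$, and put $\Lambda=(g|k|)^{1/3}$. As $|k|\to\infty$,*

$$\begin{aligned}n_B(k)&=\frac{8\pi}3\,\mathcal C(g)\,g^4\,\frac{e^{-3\sqrt3\Lambda}}{\Lambda^8}\Big[\cos^2\Big(\frac{3\Lambda}2+\frac{2\pi}3\Big)+o(1)\Big],\\ n_F(k)&=\frac{8\pi}3\,\mathcal C(g)\,g^4\,\frac{e^{-3\sqrt3\Lambda}}{\Lambda^8}\Big[\sin^2\Big(\frac{3\Lambda}2+\frac{2\pi}3\Big)+o(1)\Big].\end{aligned} \tag{8}$$

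The proof is in Appendices C and D. We move the Fourier integral into the complex plane, where each isolated pair supplies a saddle point. Configurations with a third particle nearby, or with a second close pair, turn out to be exponentially smaller.

Equation (8) identifies what replaces the $k^{-4}$ tail, whose disappearance was observed in Ref. [3]. It also implies

$$\frac{n_B(k)-n_F(k)}{n_B(k)+n_F(k)}=\cos\Big(3\Lambda+\frac{4\pi}3\Big)+o(1). \tag{9}$$

The leading term depends on neither the particle number nor the trap frequency. The statistics thus remain fully visible in the tail, however well the particles are localized. This is compatible with the merging of the curves in Ref. [3], because the tail carries very little weight.

At fixed $g$ and $k$, the distributions converge to those at $\lambda=0$ as $\lambda\to0$ (Appendix B). Any prescribed number of oscillations therefore appears in a sufficiently thin trap. Equation (8) is not asserted for $k\to\infty$ at fixed $\lambda>0$.

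## V. Conclusions

We have replaced the numerical Bose–Fermi correspondence for four dipoles by asymptotically exact relations for every $N$. The same contact fixes the exchange splitting and the amplitude of the momentum tails. The δ description misses the leading energy correction in part of the TG regime, and the two momentum distributions differ at every finite coupling.

The error terms are not claimed to be uniform in $N$ or as $g\to\infty$. The results concern the model (1). In a real waveguide, transverse excitations change the potential at short distance [6,12], and hence the tunneling length.

## Appendix A: The wave function near a collision

Here $(\psi,f)$ stands for $(\psi_B,f_B)$, for $(\psi_F,f_F)$, or for $(\psi,u)$ at $\lambda=0$. We write $w=f'/f$. Constants $C,c>0$ may change from line to line and are uniform along the limit of Result 1.

**Pair functions.** The function $f$ is increasing and convex, and $1-f'(r)=\int_r^\infty Vf$. Hence $f_B(0)\le2\lambda^2/g\to0$ and $f\le r+f(0)$. Every limit point solves $f''=g_0f/r^3$ with $f(0)=0$ and $f'(\infty)=1$. Thus $f\to u$, locally in $C^1$ on $r>0$.

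**Upper bound.** The energies are bounded because $V\le g/r^3$. Fix $K>E+1$ and $r_0=1/(2\sqrt K)$.

We first note that $w\ge2Kr$ on $(0,r_0)$. If $f(0)=0$, convexity gives $w\ge1/r$, which suffices. For $f_B$, use $f\le f(0)+rf'$ and $f'\ge f(0)\int_0^rV$. These give $r/w\le r_0^2+r_0/\int_0^{r_0}V$, and the last term tends to zero.

Put $\tilde f=(1-Kr^2/2)f$ for $r\le r_0$, and continue it as a constant. Then $\tilde f'\ge0$. Moreover, $-\tilde f''+V\tilde f$ is nonnegative as a distribution and is at least $K\tilde f$ for $r<r_0$. For $\Phi=e^{-|x|^2/4}\prod_j\tilde f(r_j)$, all cross terms of the kinetic energy are nonnegative, so

$$(H-E)\Phi\ge\big[K\,\#\{j:r_j<r_0\}+\tfrac38|x|^2-E\big]\Phi .$$

In the Neumann case, the outward derivative of $\Phi$ on the walls is nonnegative. The bracket exceeds 1 outside a fixed compact subset of $\Omega$. On that subset $\psi\le C\Phi$ by interior elliptic estimates. The maximum principle now gives

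$$\psi\le Ce^{-|x|^2/4}\prod_jf(r_j). \tag{A1}$$

**Derivatives.** Near the wall $r=r_j=0$, let $\eta$ collect the coordinates $x_j+x_{j+1}$ and $\sqrt2\,x_l$ for $l\ne j,j+1$. The quotient $Q=\psi/f(r)$ obeys

$$LQ:=(\partial_r^2+2w\,\partial_r+\Delta_\eta)Q=UQ, \tag{A2}$$

where $U$ is the total potential minus $V(r)+E$.

After translating $\eta$, take a box $0<r<2\rho$, $|\eta_i|<\rho$ that contains no other collision. Suppose $|Q|\le M$ and $|LQ|\le M'$ there. On the half $\eta_1>0$, compare the $\eta_1$-odd part $Q_o$ of $Q$ with

$$Y=M\Big[\rho^{-2}\sum_{i>1}\eta_i^2+(r/\rho-1)_+^3+\eta_1/\rho\Big]+M''\eta_1(\rho-\eta_1),$$

where $M''=M'+CM(\rho^{-2}+\rho^{-1}\max_{[\rho,2\rho]}w)$. This adapts a standard reflection argument [13].

We have $LY\le-M'$, and $Y\ge|Q_o|$ on all faces except possibly $r=0$. On that face $f(Y\pm Q_o)$ satisfies the Dirichlet or Neumann condition. The maximum principle for $-\partial_r^2-\Delta_\eta+V$ gives $|Q_o|\le Y$. Hence $|\partial_{\eta_1}Q|\le M/\rho+M''\rho$ at $\eta=0$, $r\le\rho$.

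Differentiating Eq. (A2) and repeating the argument bounds all $\eta$ derivatives. Next,

$$\partial_r(f^2\partial_rQ)=f^2(UQ-\Delta_\eta Q).$$

The quantity $f^2\partial_rQ$ vanishes at the wall, either by the Neumann condition or because $Q$ is bounded while $\int_0f^{-2}=\infty$. Therefore $|\partial_rQ|\le r\sup|UQ-\Delta_\eta Q|$, and likewise for its $\eta$ derivatives. So $Q$ is locally Lipschitz up to the wall, with uniform constants. In particular $A_j$ exists, and $\mathcal C<\infty$ by Eq. (A1).

**Positivity.** Take $Y=\rho^2/2-|\eta|^2+Mr^2$ on $|\eta|<\rho$, $Mr^2<\rho^2/2$. For large $M$ we have $(L-\sup|U|)Y\ge0$. Also $Y\le0$ at $|\eta|=\rho$, and $Q\ge\epsilon Y$ on the outer face for some $\epsilon>0$. Comparison gives $Q\ge\epsilon Y$ throughout, so $A_j>0$.

## Appendix B: Calculation of the energies

**Convergence.** Trial functions in $C_c^\infty(\Omega)$ show that the upper limits of $E_B$ and $E_F$ do not exceed the ground-state energy at $(g,\lambda)=(g_0,0)$. The states are bounded in $H^1$ and obey Eq. (A1), so they have $L^2$ limit points. Each limit point vanishes on the walls and, by lower semicontinuity, minimizes the limiting energy. It therefore equals $\psi$.

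By Appendix A, the wall values $A_j^B$ and $A_j^F$ of $\psi_B/f_B$ and $\psi_F/f_F$ converge pointwise to $A_j$, under a Gaussian bound. Dominated convergence also gives the convergence of $n(k)$ at fixed $k$.

**Splitting.** As in Herring's treatment of exchange [14], Green's identity gives

$$(E_F-E_B)\int_\Omega\psi_B\psi_F=\sum_j\int\psi_B\,\partial_r\psi_F\big|_{r_j=0}\,dy=\tau\sum_j\int A_j^BA_j^F\,dy .$$

The overlap tends to 1 and the last sum tends to $\mathcal C(g_0)$. This proves Eq. (5).

**Logarithm.** Let $g_0=0$, so that $\psi$ is the TG state. Then

$$(E_F-N^2/2)\int\psi_F\psi=\sum_{i<l}\int V(x_l-x_i)\,\psi_F\psi .$$

Since $\psi_F\psi\le Ce^{-|x|^2/2}\prod r_j^2$, pairs that are not neighbors contribute $O(g)$. Neighbors contribute $\int_0^\infty rVf_F\,G(r)\,dr$, where $G(r)$ is the sum over $j$ of the integrals of $\psi_F\psi/(rf_F)$ at $r_j=r$. By Appendix A, $G\le Ce^{-cr^2}$, and $G\to\mathcal C(0)$ as $r$ and $\lambda$ tend to zero jointly.

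Put $\epsilon=\max(g,\lambda)$. The range $r<\epsilon$ contributes $O(g)$: use $\int_0^\infty Vf_F\le1$ if $\epsilon=g$, and $V\le Cg/\lambda^3$ if $\epsilon=\lambda$. Everywhere $rVf_F\le g/r$. Because $1-f_F'\le g/r$, this bound is asymptotically attained for $r\gg\epsilon$. Integration over $\epsilon\ll r\ll1$ gives Eq. (6).

**Tunneling length.** Let $v''=Vv$ with $v(\infty)=1$. Its Wronskian with either $f$ equals 1, so $\tau=1/[v(0)|v'(0)|]$.

For small $\kappa$, the equation $v(r)=1+\int_r^\infty(s-r)Vv\,ds$ and the estimate $\int_0^\infty sV\,ds=O(\kappa)$ give $v=1+O(\kappa)$. Thus $|v'(0)|=\int_0^\infty Vv=[1+O(\kappa)]\,g/(2\lambda^2)$.

For large $\kappa$, put $\xi=\int_r^\infty\sqrt V$ and $v=V^{-1/4}Z(\xi)$. The expansion $\widetilde V=4s^{-3}(1-6s^{-2}+\dots)$ leads to

$$Z''=\big[1+3/(4\xi^2)+O(1/\kappa)\big]Z,\qquad 0<\xi\le S\sqrt\kappa/2 .$$

Without the last term, the correctly normalized solution is $Z_0=\sqrt{\xi/2g}\,I_1(\xi)$. Since $\int_0^\xi Z_0^2\le CZ_0^2$, variation of constants gives $(Z/Z_0)'=O(1/\kappa)$. Hence $v(0)|v'(0)|=[1+O(\kappa^{-1/2})]\,e^{S\sqrt\kappa}/(4\pi g)$. This proves Eq. (2).

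## Appendix C: Continuation to complex positions

From now on $\lambda=0$, and lengths are measured in units of $l_d$. Then $V=r^{-3}$, and the trap potential is $g^4|x|^2/2$. We write

$$m(x)=\min(1,r_1,\dots,r_{N-1}),\qquad \varrho(x)=\exp[-c\,m(x)^{-1/2}-c|x|].$$

Powers of $1/m$ and $|x|$ are absorbed into $\varrho$ by reducing $c$.

Let $e\in\{0,1\}^N$ mark a block of $n=1$ or $2$ adjacent particles. Let $d_\pm$ be the gaps on its two sides (infinite if absent), and $d=\min d_\pm$.

**Lemma.** *Fix $t,\sigma>0$ with $3t^2<1$ and $\sigma^2<1-2nt^2$. There is $D_0>0$ such that $\zeta\mapsto\psi(x+\zeta e)$ continues analytically along $\zeta=ib$, $|b|\le\min(td,D_0)$.*

*Let $0<D\le D_0$. Let $p\ge0$ be such that $rp(r)$ is nonincreasing and $p(r)\le\sigma r^{-3/2}[1-3\min(t,D/r)^2]$. Put $P(r)=\int_r^\infty p$. Then, for $|b|\le\min(td,D)$,*

$$|\partial^\alpha\psi(x+ibe)|\le C_\alpha\,\varrho(x)\exp\Big[-\sum_{i<l}P(x_l-x_i)\Big], \tag{C1}$$

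*with constants independent of $D$ and $p$.*

The proof combines analytic distortion [15] with an Agmon estimate [16].

**Distortion.** For a large fixed $q$, set

$$\beta=3^{1/q}\chi\,\big[(td_-)^{-q}+(td_+)^{-q}+D^{-q}\big]^{-1/q}.$$

The smooth cutoff $0\le\chi\le1$, chosen below, equals 1 outside a compact subset of $\Omega$. We have $\beta\le3^{1/q}\min(td,D)$, and $\beta\ge\min(td,D)$ where $\chi=1$. Also $|\nabla\beta|\le3^{1/q}\sqrt2\,t+O(D_0)$ and $|\partial^\alpha\beta|\le C_\alpha m^{1-|\alpha|}$. Terms containing derivatives of $\chi$ are $O(D_0)$.

For small real $\theta$, the function $\psi_\theta(x)=\psi(x+\theta\beta e)$ solves $H_\theta\psi_\theta=E\psi_\theta$. In $H_\theta$ the potentials are evaluated at $x+\theta\beta e$, and $\nabla$ is replaced by $J\nabla$, with $J=(1+\theta\nabla\beta\,e^T)^{-1}$. We estimate this operator for $\theta\in i[-1,1]$.

**Weight.** Let $\varphi_0=\sum_{i<l}P(x_l-x_i)$. Then $\frac12|\nabla\varphi_0|^2$ equals $\sum p^2$ plus, for each triple of particles with spacings $a,a'$, the term

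$$p(a+a')[p(a)+p(a')]-p(a)p(a').$$

This term is nonpositive, since $(a+a')\,p(a+a')$ is at most both $ap(a)$ and $a'p(a')$.

A pair at distance $r$ acquires an imaginary separation $\gamma r$, with $|\gamma|\le3^{1/q}\min(t,D/r)$. Furthermore,

$${\rm Re}\,(1+i\gamma)^{-3}=\frac{1-3\gamma^2}{(1+\gamma^2)^3}\ge(1-3\gamma^2)^2 .$$

So the distorted total interaction $W_\theta$ obeys ${\rm Re}\,W_\theta\ge c\sum r_j^{-3}$. The weight $\varphi=\varphi_0+c\,(m^{-1/2}+|x|)$ then obeys

$$\tfrac12|\nabla\varphi|^2\le\sigma_1^2\,{\rm Re}\,W_\theta+C .$$

Here $\sigma_1$ is arbitrarily close to $\sigma$ if $q$ is large and $c$ is small.

**Coercivity.** For a test function $v$, write $\nabla v/v=a+i\xi$. The principal part of $\langle e^\varphi v,H_\theta e^{-\varphi}v\rangle$ has the density

$$\tfrac12|v|^2\big[(Ja)^2+(J(\xi+i\nabla\varphi))^2\big],$$

where the squares are bilinear.

Write $J^{-1}=1+iA$. The matrix $A$ is real, with $\|A\|\le\ell$ and $\ell^2$ arbitrarily close to $2nt^2$. If $J(\xi+i\nabla\varphi)=z_1+iz_2$, then $z_2=\nabla\varphi-Az_1$, so

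$$|z_1|^2-|z_2|^2\ge|z_1|^2-(|\nabla\varphi|+\ell|z_1|)^2\ge-\frac{|\nabla\varphi|^2}{1-\ell^2}.$$

The same calculation gives ${\rm Re}\,(Ja)^2\ge c|a|^2$. Since $\sigma_1^2<1-\ell^2$ strictly, positive fractions of the kinetic and interaction terms remain. Derivatives of $J$ are $O(1/m)$, and cost at most $\epsilon|\nabla v|^2+C_\epsilon m^{-5/2}|v|^2$. Therefore

$${\rm Re}\,\langle e^\varphi v,(H_\theta-E)e^{-\varphi}v\rangle\ge c\int|\nabla v|^2+(m^{-3}+|x|^2-C)|v|^2. \tag{C2}$$

This also holds for $\varphi=0$ and for $\varphi$ truncated from above.

**Continuation.** The right side of Eq. (C2) is coercive outside a compact set $\mathcal K\subset\Omega$. Choose $\chi_0\in C_c^\infty(\Omega)$ equal to 1 near $\mathcal K$. Choose $\chi$ to vanish near the support of $\chi_0$, and then take $D_0$ small.

By the Lax-Milgram theorem, the Dirichlet problem

$$(H_\theta-E)v_\theta=-[H,\chi_0]\psi\quad\text{on }\Omega\setminus\mathcal K$$

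has a unique solution, analytic in $\theta$ near $i[-1,1]$. For small real $\theta$, uniqueness gives $v_\theta=\psi_\theta-\chi_0\psi$. This provides the continuation.

The source has fixed compact support, so Eq. (C2) bounds $\|e^\varphi v_\theta\|_2$ uniformly once the truncation is removed. Interior elliptic estimates on balls of radius $c\,m^{3/2}/(1+|x|)$ turn this into Eq. (C1) wherever $\chi=1$. On the remaining compact set, ordinary real analyticity of $\psi$ suffices after reducing $D_0$. ∎

We use three admissible choices.

| | $n$ | $t$ | $\sigma$ | $p(r)$ | $P(r)$ |
|---|---|---|---|---|---|
| (a) | 1 | 1/4 | 72/77 | the largest allowed | $\ge1.8\max(r,4D)^{-1/2}$ |
| (b) | 1 | 1/3 | 3/4 | $0.5\,r^{-3/2}$ | $r^{-1/2}$ |
| (c) | 2 | 1/4 | 0.862 | $0.7\,r^{-3/2}$ | $1.4\,r^{-1/2}$ |

In (a), $rp$ is nonincreasing because $15t^2<1$. The bound on $P$ follows from $P=\sigma(2r^{-1/2}-\frac65D^2r^{-5/2})$ for $r\ge4D$.

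## Appendix D: Calculation of the momentum tail

Let $k>0$ be large and $h=k^{-2/3}$, so that $kh=h^{-1/2}=\Lambda$. Integrating over ordered $y$, we have

$$n(k)=\frac1{2\pi}\int|T(k,y)|^2dy,\qquad T=\sqrt{N!}\int\Psi(x_1,y)\,e^{-ikx_1}dx_1 .$$

The leading part of $T$ will have size $\Lambda^{-4}e^{-3\sqrt3\Lambda/2}$. Since $3\sqrt3/2<2.6$, we call a term *negligible* if it is $O(e^{-2.6\Lambda-c|y|})$.

### 1. Contour

Let $\mu$ be the minimum of 1 and the gaps of $y$, and put $\varrho(y)=\exp(-c\mu^{-1/2}-c|y|)$. For a given $j$, let $\delta_l=|y_l-y_j|$ and $\delta=\min_{l\ne j}\delta_l$. We call $y_j$ *isolated* if $\delta\ge16h$ and $\mu\ge4h$, and *crowded* otherwise.

To the right of $y_j$ we follow the path $x_1=y_j+r-ib$, up to the midpoint of the next gap or to infinity.

- If $y_j$ is isolated, $b=\min(\sqrt3\,r,\,2.6h)$.
- If $y_j$ is crowded, $b=r/4$ until $r=8h$. The path then descends vertically to $b=2.6h$ and continues horizontally.

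To the left we use the mirror image. The pieces meet at the midpoints, because a gap shorter than $16h$ has two crowded ends. The Lemma and Eq. (D1) below justify this deformation. All horizontal parts with $r\ge8h$ are negligible by choice (b).

### 2. Crowded particles

On the vertical part, some gap of $y$ is below $16h$. By (b), the integrand decays with an exponent of at least $(2+8^{-1/2}+16^{-1/2})\Lambda>2.6\Lambda$.

On the sloping part, put $r=sh$ and use (a) with $D=r/4$. The exponent is at least $\Lambda[\Gamma_0(s)+\Gamma_1(s)]$, where

$$\Gamma_0=\frac s4+\frac{1.8}{\sqrt s},\qquad \Gamma_1=\min\Big(0.45+\frac{1.8}{\sqrt{16+s}},\ \frac{1.8}{\sqrt{\max(4,s)}}\Big).$$

The first entry of $\Gamma_1$ applies if $\delta<16h$, and counts both pairs formed with the third particle. The second applies if $\mu<4h$. The minimum of $\Gamma_0$ is $3(0.81/4)^{1/3}>1.76$, attained at $s<4$. Monotonicity gives the following lower bounds.

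| Range | $\Gamma_0$ | $\Gamma_1$ |
|---|---|---|
| $0<s\le4$ | 1.76 | 0.85 |
| $4\le s\le6$ | 1.90 | 0.73 |
| $6\le s\le8$ | 2.23 | 0.63 |

Each sum exceeds 2.6, so crowded particles contribute negligibly.

### 3. Isolated particles

Place the moving particle at $y_j+z$, with $z=r-ib$, and let $Q=\psi/u(z)$. We show that $Q$ is analytic for $0<r\le8h$, $0\le b\le\min(1.8r,2.6h)$, and that

$$|Q|\le C\varrho(y)\times\begin{cases}1,&r\le1.51h,\\ e^{0.6/\sqrt r},&r\le8h.\end{cases} \tag{D1}$$

We reach this point in two moves. First we shift the center of the pair by $-ib/2$. Then we continue its relative coordinate from $r$ to $r-ib$, which returns the partner to the real position $y_j$.

The second move needs data on the $\eta$ ball of radius $b+\mu/100$ around the real configuration. On this ball, the distance between two spectators changes by at most $0.66\mu$. The distance $d_l$ from the pair to spectator $l$ changes by at most $\frac{\sqrt3}2(2.6h+\mu/100)\le0.15\,\delta_l$. Thus

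$$\vartheta\delta_l\le d_l\le1.15\,\delta_l,$$

with $\vartheta=0.75$ for $r\le1.51h$ and $\vartheta=0.35$ for $r\le8h$. We put $\Sigma=\sum_{l\neq j}\delta_l^{-1/2}$.

**First move.** Let $F(\zeta)$ be any of $\partial_\eta^\alpha Q$ and $\partial_\eta^\alpha\partial_rQ$ at a point of the ball, with the pair shifted by $\zeta$. Since $b/2\le d/4$, choice (c) and Eq. (3) give

$$|F(-ib/2)|\le C\varrho(y)\,e^{0.6/\sqrt r-1.3\Sigma}. \tag{D2}$$

For $r\le1.51h$ we remove the factor $e^{0.6/\sqrt r}$ by interpolation. Consider the lower half disk of radius $R=\min(0.18\,\delta,D_0)$. It lies in the domain of (c), because $0.18\sqrt{17}<0.75$. On it, the real parts of the distances from spectator $l$ to the two members of the pair are at most $1.33\,\delta_l$ and $1.43\,\delta_l$. On its arc, (c) therefore gives

$$|F|\le C\varrho(y)\,e^{0.6/\sqrt r-1.7\Sigma}.$$

On its real diameter we use Eq. (A1). Each spectator has a gap, on the side facing the pair, of at most $1.33\,\delta_l$. Since $2/\sqrt{1.33}>1.73$, we get

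$$|F|\le C\varrho(y)\,e^{-1.7\Sigma}.$$

The derivatives here are bounded by Appendix A on boxes of size $c\mu^2/(1+|y|)$, and by interior estimates away from the wall. This costs only powers of $1/\mu$ and $|y|$.

Seen from $-ib/2$, the arc has harmonic measure $\frac4\pi\arctan\frac b{2R}\le3.6\,r/(\pi R)$. As $\ln|F|$ is subharmonic, the bound on the diameter worsens by at most the factor $\exp(0.69\sqrt r/R)$. This factor is bounded if $R=D_0$. Otherwise it is at most $e^{1.2\Sigma}$, since $r/\delta\le1.51/16$. Hence

$$|F(-ib/2)|\le C\varrho(y)\,e^{-0.5\Sigma}\qquad(r\le1.51h). \tag{D3}$$

**Second move.** Along $z=r-is$, $0\le s\le b$, Eq. (A2) becomes the wave equation

$$\partial_s^2Q-2iw(z)\,\partial_sQ-\Delta_\eta Q+UQ=0. \tag{D4}$$

We solve it in the light cone over the ball, with the initial data $Q$ and $\partial_sQ=-i\partial_rQ$ from the first move.

The solution is the analytic continuation. To see this, let $X$ be the real center of the pair. The functions $(\partial_s+i\partial_r)(uQ)$, $\partial_{\bar\zeta}(uQ)$, and $(\partial_\zeta-\partial_X)(uQ)$ solve the same wave equation as $uQ$. Their initial data vanish, for the first of them by the Schrödinger equation. So they vanish throughout the cone, and $uQ$ is analytic in $z$ and $X+\zeta$.

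The first-order term in Eq. (D4) is a damping, that is, ${\rm Im}\,w\ge0$. Indeed, $w-z^{-3/2}$ is $O(1/|z|)$ and real on the positive axis. Its imaginary part is thus $O(s/|z|^2)$, whereas ${\rm Im}\,z^{-3/2}\ge cs|z|^{-5/2}$ in our sector.

Split $U=U_0+U_1$, where $U_0\ge0$ is the interaction among the spectators and is independent of $s$. Then $|U_1|\le\nu^2$, with

$$\nu=C(1+|y|)+\sqrt2\sum_l(\vartheta\delta_l)^{-3/2}.$$

On the shrinking sections of the cone, the energy

$$\mathcal E(s)=\int|\partial_sQ|^2+|\nabla_\eta Q|^2+(U_0+\nu^2)|Q|^2$$

obeys $\mathcal E'\le2\nu\mathcal E$. Amplitudes therefore grow by at most $e^{\nu b}$, where

$$\nu b\le Ch(1+|y|)+0.23\,\vartheta^{-3/2}\,\Sigma .$$

The coefficient of $\Sigma$ is below 0.36 for $\vartheta=0.75$ and below 1.12 for $\vartheta=0.35$. Equations (D3) and (D2), respectively, absorb this growth.

The $\eta$ derivatives of Eq. (D4) obey the same estimate, up to powers of $1/\mu$ and $|y|$. Sobolev's inequality on the final ball of radius $\mu/100$ then yields Eq. (D1).

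### 4. Saddle point

In our sector ${\rm Re}\,2z^{-1/2}\ge1.1/\sqrt r$. The second line of Eq. (D1) thus gives $|\psi|\le C\varrho(y)$, so the remaining horizontal parts are negligible. Only the rays $\arg z=-\pi/3$ and their mirror images are left.

For fixed $y$ and small $h$, every $y_j$ is isolated. By Eq. (D1), $Q$ is bounded near $z=0$ in a sector that contains the ray in its interior. It tends to $A_j(y)$ along the real edge. By Lindelöf's theorem it has the same limit along the ray.

Put $z=hse^{-i\pi/3}$. Equation (3) and Laplace's method at $s=1$ give

$$\begin{aligned}I&:=\int_0^{\infty e^{-i\pi/3}}u(z)e^{-ikz}dz\simeq\sqrt\pi\,h^{7/4}e^{-7\pi i/12}\int_0^\infty s^{3/4}\exp\big[-\Lambda e^{i\pi/6}(s+2s^{-1/2})\big]ds\\ &\simeq\frac{2\pi}{\sqrt3}\,\Lambda^{-4}\exp\Big[-\frac{3\sqrt3}2\Lambda-i\Big(\frac{3\Lambda}2+\frac{2\pi}3\Big)\Big].\end{aligned}$$

The integral of the modulus is $O(|I|)$, and the part of the ray below depth $2.6h$ is $O(e^{-2.6\Lambda})$. The mirror ray contributes $\bar I$, with a relative minus sign for fermions. Hence, for each $y$,

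$$T_B=2\,{\rm Re}\,I\sum_je^{-iky_j}A_j(y)+o(|I|),\qquad T_F=2i\,{\rm Im}\,I\sum_j(-1)^je^{-iky_j}A_j(y)+o(|I|).$$

The estimates above also give $|T|\le C|I|e^{-c|y|}$ for all $y$. By dominated convergence, the errors are $o(|I|)$ in $L^2(dy)$. The terms of $\int|T|^2dy$ with two different indices $j$ are $o(|I|^2)$ by the Riemann-Lebesgue lemma. We obtain

$$n_B=\tfrac2\pi\,\mathcal C\,({\rm Re}\,I)^2+o(|I|^2),\qquad n_F=\tfrac2\pi\,\mathcal C\,({\rm Im}\,I)^2+o(|I|^2).$$

Returning to oscillator units multiplies $I$ by $g^2$ and gives Eq. (8).
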